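\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, margin={2.5cm}]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\bl}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The limit of the Fleming-Viot spine]{The limit of the spine of a Fleming-Viot process with a general driving process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
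We identify the large population limit of the spine of a Fleming-Viot particle system without assuming compactness, irreducibility, a spectral gap or uniqueness of the ground state. The limit is the driving process conditioned to live forever, reweighted by $1/\sigma$, where $\sigma$ is the long run average of the survival weight along the path. Hence, under our assumptions, a conjecture of Bieniek and Burdzy holds if and only if $\sigma$ is deterministic. For ergodic processes our main assumption is a second moment condition, and we show that it is sharp.
\end{abstract}

\maketitle

\section{Introduction}

In the Fleming-Viot system of \cite{BHM}, $N$ particles follow independent copies of a killed Markov process, and each killed particle is replaced by splitting a randomly chosen survivor. Exactly one line of descent, the spine, is never killed \cite{GK,BB}. Bieniek and Burdzy \cite{BB} proved that for an irreducible chain on a finite set the spine converges, as $N\to\infty$, to the driving process conditioned to live forever. They conjectured that this is true in general, possibly under mild conditions. The conjecture was confirmed by Tough for reflected diffusions with soft killing (in the first preprint version of \cite{T}), and by Burdzy and Engl\"ander \cite{BE} for Brownian motion in bounded Lipschitz domains with Lipschitz constant less than one. In all three cases the killed semigroup has a simple principal eigenvalue and a spectral gap.

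We will show that in general the conjecture needs a correction factor, and we will compute it. Let $P$ be the law of the driving process, $e^{-\Lambda(t)}$ its probability of surviving until time $t$, and $Q$ its law conditioned on eternal survival. Put
\[
h_t=e^{-\Lambda(t)}\,\frac{dQ}{dP}\Big|_{\F_t},\qquad
\sigma=\lim_{T\to\infty}\frac1{\Lambda(T)}\int_0^T h_t\,d\Lambda(t)\in[1,\infty].
\]
In the cases listed above, $h_t$ is asymptotically the principal eigenfunction evaluated at the current position. Our main result, Theorem \ref{main}, says that the spine converges in total variation on bounded time intervals to
\begin{equation}\label{Qstar}
dQ^*=\frac{1/\sigma}{Q[1/\sigma]}\,dQ .
\end{equation}
Thus the conjectured limit is correct exactly when $\sigma$ is deterministic. The assumptions (A1)--(A3) below concern only the driving process and involve no rate of convergence. The killing may be hard or soft, the process need not be time homogeneous, and $Q$ may be transient. The branching rate along the spine is doubled, as in \cite{BB}, whether or not $Q^*=Q$.

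The heuristic reason for \eqref{Qstar} is that the spine is decided only after about $N$ generations. On this scale, a subpopulation whose paths have average $\sigma$ behaves like a time changed Feller diffusion with variance proportional to $\sigma$. Among independent Feller diffusions, the last survivor is chosen with probability proportional to its initial mass divided by its variance. This is Gillespie's selection against variance in offspring number \cite{Gi}. The idea of weighting particles by the eigenfunction and passing to the time scale $N$ is due to Tough \cite{T}. In his setting $\sigma$ is a constant, the ratio of $N$ to the effective population size. The linear martingales that we use are standard, see \cite{V,CDGR}.

Formula \eqref{Qstar} is meaningless if $\sigma=\infty$ a.s., and we prove no limit theorem in that case. It includes Brownian motion on a half-line with a constant drift towards the origin. We do show that the spine can then fail to converge even if $Q$ is ergodic. Side branches are not discussed.

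Section \ref{defs} sets out the definitions and assumptions. Sections \ref{mart} and \ref{clock} contain martingale estimates. Section \ref{two} treats the competition of two large families of particles, and Section \ref{ext} the extinction of small ones. The main theorems are proved in Section \ref{spine}. Section \ref{examples} is devoted to examples, and Section \ref{sharp} to the second moment condition.

\section{Basic definitions}\label{defs}

The driving process $Y$ is a strong Markov process with c\`adl\`ag paths in a Polish space, absorbed at the time $\tau$ when it exits a Borel set $F$. We keep the two standing assumptions of \cite{BB}: for every starting time and every starting point in $F$, the time remaining until $\tau$ is a.s.\ positive and finite, and its distribution has no atoms.

Fix a probability measure $\mu$ on $F$. Let $P$ be the law of $Y$ started from $\mu$, and let $(\F_t)$ be the right continuous natural filtration on the path space. We write $P[\,\cdot\,]$ for expectation. We assume that $p(t)=P(\tau>t)$ is positive for all $t$. Then $\Lambda=-\log p$ is continuous and increases to infinity.

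\subsection{The particle system}
The particles $X^1,\dots,X^N$ move as independent copies of $Y$. When one of them exits $F$, it is reborn at the position of one of the other $N-1$, chosen uniformly, and it inherits the past of that particle. The ancestral path of $X^i_t$ on $[0,t]$, called a dynamical historical process in \cite{BB}, is denoted by $H^i_t$. Let $\tau_1<\tau_2<\dots$ be the branching times, $\tau_\infty$ their limit, and $\cN_t$ their number in $[0,t]$. We do not assume that $\tau_\infty=\infty$. The symbols $\P$, $\E$ and $(\G_t)$ refer to the particle system with its genealogy.

By \cite[Thm.~3.1]{BB}, there is a.s.\ exactly one infinite line of descent. Its path $J^N_t$, $t<\tau_\infty$, is the spine. We assume the following about the empirical measure $\mu_N$ of the initial positions.
\begin{itemize}
\item[(A0)] $\E\mu_N\le C_0\mu$ for a constant $C_0$, and $\sup_{|f|\le1}\E|\mu_N(f)-\mu(f)|\to0$.
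\end{itemize}
This holds for independent positions with law $\mu$. It also holds if $F$ is finite, $\mu$ charges every point and $\mu_N\Rightarrow\mu$.

\subsection{The conditioned process}
For $u\le t$ let $D^t_u=P(\tau>t\mid\F_u)/p(t)$. This is the density of $P(\,\cdot\mid\tau>t)$ on $\F_u$. Our first assumption says that the conditioned laws converge, uniformly in the sense of \cite{CV}.
\begin{itemize}
\item[(A1)] There is a probability measure $Q$ on the path space, with c\`adl\`ag density process $D_u=dQ/dP|_{\F_u}$, such that
\[
\epsilon(L):=\sup\bigl\{P\bigl[|D^t_u-D_u|\bigr]:\Lambda(t)-\Lambda(u)\ge L\bigr\}\to0\quad\text{as }L\to\infty .
\]
\item[(A2)] There are a constant $C_1$ and an integer $L_0\ge1$ such that $D^t_u\le C_1D_u+1/(2p(u))$ a.s., whenever $u$ is large and $\Lambda(t)-\Lambda(u)=L_0$.
\end{itemize}
Let $h_t=p(t)D_t$. Condition (A2) restricts only the states where $h$ is small. Write $\av{g}_T=\Lambda(T)^{-1}\int_0^Tg_t\,d\Lambda(t)$ and
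\[
\sigma=\limsup_{T\to\infty}\av{h}_T,\qquad \sigma_K=\liminf_{T\to\infty}\av{h\wedge K}_T .
\]
\begin{itemize}
\item[(A3)] $\sigma_K\uparrow\sigma$ as $K\to\infty$, $Q$-a.s., and $Q(\sigma<\infty)>0$.
\end{itemize}
The first part of (A3) implies that $\av h_T\to\sigma$. In examples it comes from an ergodic theorem.

We call an event $B$ \emph{regular} if there is a constant $M$ such that, on $B$, we have $\av h_T\to\sigma$ and $h_t+\int_0^th\,d\Lambda\le M(1+\Lambda(t))$ for all $t$, and if $h_t/\Lambda(t)\to0$ uniformly on $B$.

\begin{lemma}\label{reg}
We have $\sigma\ge1$, $Q$-a.s. There are regular events $B$ with $Q(\{\sigma<\infty\}\setminus B)$ arbitrarily small.
\end{lemma}

\begin{proof}
If $A\in\F_u$ and $t\ge u$, then $Q[\bl_A/h_t]\le P(A\mid\tau>t)$, and this tends to $Q(A)$. Since $1/\av h_T\le\av{1/h}_T$, Fatou's lemma gives $Q[\bl_A/\sigma]\le Q(A)$. Hence $\sigma\ge1$.

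By Egorov's theorem, the second claim will follow if $h_t/\Lambda(t)\to0$ a.s.\ on $\{\sigma<\infty\}$. Fix $\eps>0$ and let $\zeta_j=\inf\{t\ge j:h_t>\eps\Lambda(t)\}$. Under $Q$ the process $1/D$ is a positive supermartingale. So, given $\F_{\zeta_j}$ and $\zeta_j<\infty$, with probability at least $1/2$ we have $D_r\ge D_{\zeta_j}/2$ for all $r\ge\zeta_j$. In that case $\int h\,d\Lambda$ gains at least $\eps\Lambda(\zeta_j)/(2e)$ while $\Lambda$ gains one unit. By L\'evy's zero-one law, such gains occur at arbitrarily late times a.s.\ on the event that all $\zeta_j$ are finite. This is impossible if $\av h_T$ has a finite limit.
\end{proof}

Assumptions (A0)--(A3) are in force in Sections \ref{mart}--\ref{spine}.

\section{Martingales}\label{mart}

Fix $s\ge0$. A \emph{family} $I$ is a $\G_s$-measurable set of particles at time $s$. For $t\ge s$, the set of their descendants at time $t$ is denoted by $I_t$. The family \emph{dies out} if $I_t=\emptyset$ for some $t<\tau_\infty$. Families and stopping times may depend on $N$ in an arbitrary way.

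A \emph{weight} is a nonnegative adapted c\`adl\`ag process $f$ on the path space which vanishes from time $\tau$ on. Let
\[
c_t=(1-1/N)^{\cN_t},\qquad \Gamma^I_t(f)=\frac{c_t}N\sum_{i\in I_t}f_t(H^i_t),
\]
with $c_t=\Gamma^I_t(f)=0$ for $t\ge\tau_\infty$. We drop $I$ when the sum is over all particles, and then we allow any $t\ge0$. At a branching time, a superscript $\circ$ marks the value after the killing but before the rebirth and the jump of $c$. The average over the choice of the parent is denoted by $\E^\circ$.

\begin{lemma}\label{lin}
If a weight $f$ is a $P$-martingale (submartingale, supermartingale), then so is $V=\Gamma^I(f)$ under $\P$. For every weight, $\E\Gamma_t(f)\le C_0P[f_t]$. If $v_i$ is the contribution of particle $i$ to $V$, then at a branching time with $V^\circ>0$ we have $\E^\circ V=V^\circ$ and
\begin{equation}\label{sqrt}
\E^\circ\sqrt V\le\sqrt{V^\circ}\,\Bigl(1+\frac1{4N^2}-\frac1{12N}\sum_i(v_i^\circ/V^\circ)^2\Bigr).
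\end{equation}
\end{lemma}

\begin{proof}
If we follow a particle and pick one offspring at each of its branchings, by a rule fixed in advance, we see a copy of $Y$. Countably many such paths cover the genealogy, so by (A0) we may ignore $P$-null sets of paths.

At a rebirth, $V=(1-1/N)(V^\circ+v_k^\circ)$, where $k$ is uniform on the $N-1$ survivors. Hence $\E^\circ V=V^\circ$. We obtain \eqref{sqrt} from the inequalities $\sqrt{1+x}\le1+x/2-x^2/12$ for $0\le x\le1$ and $\sqrt{1-1/N}\,(1+\frac1{2(N-1)})\le1+\frac1{4N^2}$.

Let $f$ be a bounded martingale. After a rebirth, the processes $f_t(H^i_t)$ evolve as conditionally independent martingales, up to and including the next killing. So $V$ stopped at $\tau_j$ is a martingale. We may let $j\to\infty$ because $c_{\tau_j}\to0$, and we remove the boundedness of $f$ by monotone convergence. The remaining claims follow by comparing $f$ with the martingale $P[f_t\mid\F_\cdot]$ and using (A0).
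\end{proof}

Products over the particles give finer information.

\begin{lemma}\label{prod}
Let the weight $f$ be a martingale with $f\le b$ on $[0,t]$.

\emph{(i)} For $u\le t$ and $x>0$,
\[
\P\bigl(|\Gamma_t(f)-\Gamma_u(f)|>xbc_u\mid\G_u\bigr)\le2e^{-Nx^2/12}.
\]

\emph{(ii)} Let $y_i(r)=a\,c_rf_r(H^i_r)$ for $i\in I_r$ and $y_i(r)=a'c_rf_r(H^i_r)$ otherwise, where $a,a'\ge0$. Put $\Sigma=\sum_iy_i$ and $q=N^{-1}\sum_iy_i^2$. Let $\zeta\in[s,t]$ be a stopping time such that all $y_i$ and $y_i^\circ$ are at most $\delta\le1/2$ on $(s,\zeta]$. Then, with an absolute constant $C$,
\[
\Bigl|\E\Bigl[e^{-\Sigma_\zeta}-e^{-\Sigma_s}-\sum_{s<\tau_j<\zeta}e^{-\Sigma_{\tau_j}}\Bigl(q_{\tau_j}-\frac{\Sigma_{\tau_j}^2}{2N^2}\Bigr)\Bigr]\Bigr|
\le C\Bigl(\delta+\frac1N\Bigr)\Bigl(1+\E\sum_{s<\tau_j\le\zeta}q_{\tau_j}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\Pi=\prod_i(1-y_i)$, where for now $a,a'$ may have either sign and $|y_i|\le\delta\le1/2$. By independence, $\Pi$ is a martingale between rebirths. At a rebirth, $\E^\circ\Pi=(1+\rho)\Pi^\circ$ with
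\[
1+\rho=\Bigl(1-\frac{\Sigma^\circ}N\Bigr)\prod_i\Bigl(1+\frac{y_i^\circ}{N(1-y_i^\circ)}\Bigr).
\]
Taking logarithms and using $(\Sigma/N)^2\le q\le\delta^2$, we get
\begin{equation}\label{rho}
1+\rho\le e^{2q^\circ},\qquad \rho=q^\circ-\frac{(\Sigma^\circ)^2}{2N^2}+O\bigl((\delta+1/N)q^\circ\bigr).
\end{equation}

(i) We may assume that $b=c_u=1$ and $x\le1$. Take $a=a'=\pm x/6$. The sum of $q^\circ$ over all rebirths after $u$ is at most $a^2\sum_{j\ge0}(1-1/N)^{2j}\le a^2N$. So $\E[\Pi_t\mid\G_u]\le e^{2a^2N}\Pi_u$. Since $e^{-y-y^2}\le1-y\le e^{-y}$ for $|y|\le1/2$, this gives
$\E[e^{-aN(\Gamma_t(f)-\Gamma_u(f))}\mid\G_u]\le e^{3a^2N}$. Now apply Markov's inequality.

(ii) We have $\E[\Pi_\zeta-\Pi_s]=\E\sum_{s<\tau_j\le\zeta}\Pi^\circ\rho$. Insert \eqref{rho}. Then replace $\Pi$ by $e^{-\Sigma}$, and the circled values by the values after rebirth, using
\[
0\le e^{-\Sigma}-\Pi\le\delta,\quad |\Sigma-\Sigma^\circ|\le2\delta,\quad
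\E^\circ\bigl[|q-q^\circ|+N^{-2}|\Sigma^2-(\Sigma^\circ)^2|\bigr]\le Cq^\circ/N,
\]
and $q^\circ\le2\E^\circ q$. A term with $\tau_j=\zeta$ is at most $\delta^2$.
\end{proof}

For a $Q$-integrable function $\Phi\ge0$ on the path space, let $\Phi_t=Q[\Phi\mid\F_t]$. Then $D^{(\Phi)}_t=D_t\Phi_t$ is a weight and a $P$-martingale. Put
\[
Z^I_t(\Phi)=\Gamma^I_t(D^{(\Phi)}),\qquad Z^I_t=Z^I_t(1),\qquad W_t=c_t/p(t).
\]
Thus $Z^I_t(\Phi)$ is a nonnegative martingale, linear in $\Phi$, with mean at most $C_0Q[\Phi]$. Also $W_t=\Gamma_t(D^t)$, so $\E W_t\le C_0$. Applying Lemma \ref{prod}(i) and (A0) to the martingale with terminal value $D^{(\Phi)}_s\wedge b$, and letting $b\to\infty$, we obtain
\begin{equation}\label{lln}
\lim_{N\to\infty}\ \sup_{0\le\Phi\le1}\E\bigl|Z_s(\Phi)-Q[\Phi]\bigr|=0.
\end{equation}
In particular $\P(\tau_\infty>s)\to1$. In the same way $c_t\to p(t)$, and hence $\cN_t/N\to\Lambda(t)$, in probability for every fixed $t$.

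\section{The number of branchings over long times}\label{clock}

Let $t_k$ be the first $t\ge s$ with $\Lambda(t)=\Lambda(s)+k$, and let $p_k=p(t_k)$. The intervals $\Delta_k=(t_k,t_{k+1}]$ will be called windows. Fix $\Theta\ge2$ and $m\ge2$, and put
\[
n=\lceil\Theta N\rceil,\qquad \zeta_0=t_n\wedge\inf\{t\ge s:W_t\vee Z_t>m\}.
\]

Suppose that $G$ is a bounded c\`adl\`ag submartingale or supermartingale, or a product of a fixed number of such processes. Let $\operatorname{osc}_jG$ be its oscillations over $j_0$ consecutive deterministic closed intervals. The Doob-Meyer decomposition and Doob's inequality give $\sum_j\E(\operatorname{osc}_jG)^2\le C^2$, where $C$ depends only on the bounds. Therefore
\begin{equation}\label{osc}
\frac1{j_0}\sum_j\E\operatorname{osc}_jG\le\frac C{\sqrt{j_0}}.
\end{equation}

\begin{lemma}\label{W}
\emph{(i)} $\lim_{m\to\infty}\limsup_{N\to\infty}\P(\zeta_0<t_n)=0$.

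\emph{(ii)} Let $d_k=\sup_{t_k\le r\le t_{k+1}}|W_r-Z_{t_k}|$. Then $N^{-1}\sum_{k<n}\E[d_k\wedge1]\to0$.
\end{lemma}

\begin{proof}
(i) By (A2), $\Gamma_{t_k}(D^{t_{k+L_0}})\le C_1Z_{t_k}+W_{t_k}/2$ for all $k$ beyond some $k_0$. Lemma \ref{prod}(i) with $x=e^{-L_0}/4$ shows that, with probability tending to one,
\[
W_{t_{k+L_0}}\le C_1Z_{t_k}+\tfrac34W_{t_k}\qquad\text{for all }k_0\le k\le n .
\]
Then $\max_{k\le n}W_{t_k}\le\max(1/p_{k_0+L_0},\,4C_1\sup_tZ_t)$. It remains to note that $W\le eW_{t_k}$ on $\Delta_k$ and that $\P(\sup_tZ_t>x)\le C_0/x$.

(ii) Let $k\ge L$ and $t_k\le t\le t_{k+1}$. We compare $W_t$ with $\Gamma_{t_{k-L}}(D^t)$ by Lemma \ref{prod}(i), and the latter with $Z_{t_{k-L}}$ by (A1). This gives
\begin{equation}\label{WZ}
\E|W_t-Z_{t_{k-L}}|\le C\bigl(e^LN^{-1/2}+\epsilon(L)\bigr).
\end{equation}
Apply \eqref{WZ} at $j+1$ times in $[t_k,t_{k+1}]$ whose values of $\Lambda$ are $1/j$ apart. Since $c$ is monotone,
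\[
\E\sup_{t_k\le r\le t_{k+1}}|W_r-Z_{t_{k-L}}|\le C\bigl(je^LN^{-1/2}+j\epsilon(L)+1/j\bigr).
\]
By \eqref{osc} applied to $Z\wedge x$ with large $x$, the average of $\E[|Z_{t_k}-Z_{t_{k-L}}|\wedge1]$ over $L\le k<n$ tends to zero. Let $N$, $L$ and $j$ tend to infinity, in this order.
\end{proof}

Next we replace integrals against $dc$ by integrals against $dp$. Let $0\le\Phi\le1$ and $K\ge0$. On $[t_k,t_{k+1}]$ define
\[
\Xi_r=\Gamma^I_r\bigl(\chi_k(D^{(\Phi)})\bigr),\qquad \chi_k(x)=x^2-(x-K/p_k)_+^2 .
\]
The function $\chi_k$ is convex, and $x\,(x\wedge(K/p_k))\le\chi_k(x)\le2Kx/p_k$. So $\Xi$ is a nonnegative submartingale on this interval, and $p_k\Xi_r\le2KZ_r$. Consequently,
\begin{equation}\label{mass}
\int_{\Delta_k}\bl_{\{r<\zeta_0\}}\,\Xi_r\,\bigl(|dc_r|+Z_{t_k}|dp(r)|\bigr)\le4Km^2 .
\end{equation}

\begin{lemma}\label{dc}
For stopping times $\zeta\le\zeta_0$,
\[
\lim_{N\to\infty}\frac1N\sum_{k<n}\E\Bigl|\int_{\Delta_k}\bl_{\{r<\zeta\}}\,\Xi_r\,\bigl(dc_r-Z_{t_k}dp(r)\bigr)\Bigr|=0 .
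\]
\end{lemma}

\begin{proof}
Let $e_r=c_r-Z_{t_k}p(r)$, so that $|e_r|\le p_kd_k$. Integration by parts gives
\[
\int_{\Delta_k}\Xi_r\,de_r=\Xi_{t_{k+1}}e_{t_{k+1}}-\Xi_{t_k}e_{t_k}-\int_{\Delta_k}e_{r-}\,d\Xi_r .
\]
Burkholder's weak type inequality \cite{Bu} says that $x\,\P(|\int_u^t\vartheta\,d\Xi|>x)\le C\,\E\Xi_t$ for a nonnegative submartingale $\Xi$ and a predictable process with $|\vartheta|\le1$. We apply it to $e_{r-}$ truncated at $\pm\delta p_k$. Since $p_k\E\Xi_r\le2KC_0$, we obtain
\[
\P\Bigl(\Bigl|\int_{\Delta_k}\Xi\,de\Bigr|>\sqrt\delta\Bigr)\le\P(d_k>\delta)+CK\sqrt\delta .
\]
The integrals in the lemma are bounded by \eqref{mass}, and only one window is cut by $\zeta$. Now use Lemma \ref{W}(ii) and let $\delta\to0$.
\end{proof}

\section{Competition of two families}\label{two}

In this section $B$ is a regular event and $\Phi=\bl_B/\sigma$. The point of this choice is that $\sigma\Phi^2=\Phi$. Let $U=Z^I(\Phi)$ and $U'=Z^{I^c}(\Phi)$. Note that $U+U'\le Z$ because $\sigma\ge1$. For a function $\varphi(x,x')$ put
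\[
\mathcal L\varphi=x\,\partial_1^2\varphi+x'\partial_2^2\varphi,\qquad
\mathcal R\varphi=x^2\partial_1^2\varphi+2xx'\partial_1\partial_2\varphi+x'^2\partial_2^2\varphi .
\]

\begin{proposition}\label{mp}
Let $\varphi\in C^2([0,\infty)^2)$ be constant outside a compact set. For stopping times $s\le\zeta\le\zeta_0$, as $N\to\infty$,
\begin{multline*}
\E\bigl[\varphi(U_\zeta,U'_\zeta)-\varphi(U_s,U'_s)\bigr]\\
=\frac1N\E\int_s^\zeta Z_r\,\mathcal L\varphi(U_r,U'_r)\,d\Lambda(r)
-\frac1{2N^2}\E\sum_{s<\tau_j<\zeta}\mathcal R\varphi(U_{\tau_j},U'_{\tau_j})+o(1).
\end{multline*}
\end{proposition}

\begin{proof}
Constants may depend on $m$, $\Theta$ and $B$.

{\it Step 1}. We estimate the error made by truncation. For a given $k$ let $\Xi'_r=\Gamma^I_r((D^{(\Phi)}-K/p_k)_+^2)$. This is a submartingale, and for $t_k\le r\le t_{k+2}$,
\[
p_k\E\Xi'_r\le C_0p_kP\bigl[D^{(\Phi)}_r(D_r-K/p_k)_+\bigr]\le e^2C_0\,Q\bigl[\bl_B(h_r-Ke^{-2})_+\bigr].
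\]
Since $c_{t_k}\le mp_k$ on $\{t_k<\zeta_0\}$, the submartingale property gives
\[
\E\int_{\Delta_k}\Xi'_r\bigl(\bl_{\{r\le\zeta_0\}}|dc_r|+m|dp(r)|\bigr)\le2mp_k\E\Xi'_{t_{k+1}}
\le C\int_{\Delta_{k+1}}Q\bigl[\bl_B(h_r-Ke^{-2})_+\bigr]d\Lambda(r).
\]
Sum over $k<n$ and divide by $N$. The averages of $h$ are bounded on $B$, so the upper limit of the result is at most
\[
\eps_K:=C\,Q\bigl[\bl_B(\sigma-\sigma_{K/e^2})\bigr].
\]
By (A3), $\eps_K\to0$ as $K\to\infty$. Consider the random measure
\[
\beta^I(dr)=N^{-1}\Gamma^I_r\bigl((D^{(\Phi)})^2\bigr)\,|dc_r| .
\]
The case $K=0$ shows that $\E\beta^I((s,\zeta_0])$ is bounded in $N$.

\medskip
{\it Step 2}. Fix $a,a'\ge0$ and let $G_r=e^{-aU_r-a'U'_r}\bl_{\{r<\zeta\}}$. We will show that
\begin{equation}\label{aver}
\E\int_s^{t_n}G_r\,\beta^I(dr)=\frac1N\E\int_s^{t_n}G_rZ_rU_r\,d\Lambda(r)+o(1).
\end{equation}
Group the windows into $j_0$ blocks $(u_j,u_{j+1}]$, where $u_j=t_{\lfloor jn/j_0\rfloor}$. We make the following changes on the left hand side, keeping the restriction $r<\zeta_0$ until (d).
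\begin{itemize}
\item[(a)] Replace $\Gamma^I((D^{(\Phi)})^2)$ by $\Xi$. The error is at most $\eps_K+o(1)$.
\item[(b)] Replace $G_r$ by $G_{u_j}$ on block $j$. By \eqref{osc} and \eqref{mass}, the error is $O(K/\sqrt{j_0})$.
\item[(c)] Replace $|dc_r|$ by $Z_{t_k}p(r)\,d\Lambda(r)$, using Lemma \ref{dc}, and then $Z_{t_k}$ by $Z_{u_j}$, using \eqref{osc}. The error is $o(1)+O(K/\sqrt{j_0})$.
\item[(d)] Drop the restriction $r<\zeta_0$. This affects only the block containing $\zeta_0$. Since $p(r)\Xi_r\le2KZ_r$ and $Z$ is a martingale, the error is $O(K/j_0)$.
\item[(e)] Undo the truncation. The error is again at most $\eps_K+o(1)$.
\end{itemize}
We have $p(r)\Gamma^I_r((D^{(\Phi)})^2)=Z^I_r(\Phi\Phi_rh_r)$. After conditioning on $\G_{u_j}$, we are therefore left with
\[
\sum_j\E\Bigl[G_{u_j}Z_{u_j}\,Z^I_{u_j}\Bigl(\frac\Phi N\int_{u_j}^{u_{j+1}}\Phi_rh_r\,d\Lambda(r)\Bigr)\Bigr].
\]
Now $\Phi_r\to\Phi$ and $\av h_T\to\sigma$, $Q$-a.s. So the argument of $Z^I_{u_j}$ converges boundedly to $\sigma\Phi^2\Theta/j_0=\Phi\,\Theta/j_0$, and hence also in $L^1(Q)$. The sum thus equals $(\Theta/j_0)\sum_j\E[G_{u_j}Z_{u_j}U_{u_j}]+o(1)$. By \eqref{osc}, this is within $O(1/\sqrt{j_0})+o(1)$ of the right hand side of \eqref{aver}. Let $N$, $j_0$ and $K$ tend to infinity, in this order. The same argument applies to $I^c$ and $U'$.

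\medskip
{\it Step 3}. On $B$ we have $\sup_{r\le t_n}h_r\le\delta_NN$ for some numbers $\delta_N\to0$. Since $\Phi_r=0$ when $h_r>\delta_NN$, it follows that $p(r)D^{(\Phi)}_r\le\delta_NN$ for $r\le t_n$. The process $W$ has no upward jumps, so on $(s,\zeta_0]$ each particle contributes at most $m\delta_N$ to $U+U'$.

Apply Lemma \ref{prod}(ii) with $f=D^{(\Phi)}/N$. Then $\Sigma=aU+a'U'$, and $q_{\tau_j}$ is $1-1/N$ times the mass of $a^2\beta^I+a'^2\beta^{I^c}$ at $\tau_j$. Steps 1 and 2 now give the proposition for $\varphi=e^{-ax-a'x'}$.

A function $\varphi$ as in the statement is a $C^2$ function of $(e^{-x},e^{-x'})\in[0,1]^2$, so it can be approximated in $C^2$ by polynomials in these variables. The errors are small uniformly in $N$. For the sum over $\tau_j$ this follows from Step 1 and the inequality $N^{-2}(U_{\tau_j}+U'_{\tau_j})^2\le(\beta^I+\beta^{I^c})(\{\tau_j\})$.
\end{proof}

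\section{Extinction}\label{ext}

Fix $\theta\in(0,1]$ and $w>0$, and let $\ell=\lceil\theta N\rceil$. We first show that the paths with $\sigma=\infty$ lose their mass within $\ell$ windows.

\begin{lemma}\label{noisy}
The variable $Z_{t_\ell}(\bl_{\{\sigma=\infty\}})\,\bl\{\inf_{[s,t_\ell]}Z\ge w\}$ tends to zero in probability.
\end{lemma}

\begin{proof}
Let $\Phi=\bl_{\{\sigma=\infty\}}$, $V=Z(\Phi)$ and
\[
\zeta=\zeta_0\wedge\inf\{t\ge s:Z_t<w\text{ or }\cN_t\ge2N^2\}.
\]
By \eqref{WZ}, $\P(\inf_{[s,t_\ell]}Z\ge w,\ W_{t_\ell}<w/2)\to0$. For large $N$, the inequality $W_{t_\ell}\ge w/2$ implies that $\cN_{t_\ell}<2N^2$. In view of Lemma \ref{W}(i), it will suffice to show that $\E[V_{t_\ell};\zeta>t_\ell]\to0$ for every $m$.

The process $\sqrt V$ is a supermartingale both between rebirths and at rebirths. So its expected losses at rebirths add up to at most $\sqrt{C_0}$. Before $\zeta$ there are at most $2N^2$ rebirths, and $V^\circ\le2m$ at each of them. Hence \eqref{sqrt} gives $\E\sum_{s<\tau_j<\zeta}N^{-1}\sum_i(v_i^\circ)^2\le C$. At a branching time, $\Xi\,|\Delta c|\le4\sum_i(v_i^\circ)^2$. Therefore $N^{-1}\E\int\bl_{\{r<\zeta\}}\Xi_r|dc_r|\le C$, where $C$ does not depend on $K$.

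Let $g_r=\Phi_r\,(h_r\wedge(K/e))$, so that $p(r)\Xi_r\ge Z_r(\Phi g_r)$. Let $\Psi_N=N^{-1}\int_s^{t_\ell}g\,d\Lambda$. By the martingale property and Lemma \ref{dc},
\[
\E\bigl[Z_{t_\ell}(\Phi\Psi_N);\zeta>t_\ell\bigr]\le\frac1N\E\int_s^{t_\ell}\bl_{\{r<\zeta\}}Z_r(\Phi g_r)\,d\Lambda(r)\le\frac Cw+o(1).
\]
We have $\liminf_N\Psi_N\ge\theta\sigma_{K/e}$ a.s.\ on $\{\sigma=\infty\}$. Since $\Phi\le\Phi\Psi_N/x+\Phi\bl_{\{\Psi_N<x\}}$ for $x>0$,
\[
\limsup_{N\to\infty}\E[V_{t_\ell};\zeta>t_\ell]\le\frac C{wx}+C_0\,Q(\sigma=\infty,\ \theta\sigma_{K/e}\le x).
\]
Let $K\to\infty$, using (A3), and then $x\to\infty$.
\end{proof}

A family with small mass may still contain many particles, and any one of them could carry the spine. The next lemma excludes this.

\begin{lemma}\label{small}
Let $\kappa\le n-\ell$ be a random index such that $t_\kappa$ is a stopping time, and let $\delta>0$. With an absolute constant $C_2$,
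\[
\limsup_{N\to\infty}\P\bigl(Z^I_{t_\kappa}\le\delta;\ Z_{t_k}\ge w\text{ and }I_{t_k}\ne\emptyset\text{ for all }\kappa\le k<\kappa+\ell\bigr)\le C_2\sqrt{\frac\delta{\theta w}} .
\]
\end{lemma}

\begin{proof}
{\it Step 1}. Let $\nu_k=|I_{t_k}|$ and $b_k=W_{t_k}\nu_k/N=\Gamma^I_{t_k}(D^{t_k})$. For $\kappa\le k\le\kappa+\ell$ put
\[
V_k=\E\Bigl[\sum_{k\le j<\kappa+\ell}b_j\Bigm|\G_{t_k}\Bigr]=\sum_{k\le j<\kappa+\ell}\Gamma^I_{t_k}(D^{t_j}).
\]
The first $L$ terms of $V_\kappa$ add up to at most $Le^LW_{t_\kappa}$, which is tight by Lemma \ref{W}(i). For the other terms we use the submartingale $\Gamma(|D^{t_j}-D|)$. By optional stopping and (A1), $\E[\Gamma_{t_\kappa}(|D^{t_j}-D|);\kappa\le j-L]\le C_0\epsilon(L)$. Hence $(V_\kappa-\ell Z^I_{t_\kappa})_+/N\to0$ in probability. We may therefore restrict our attention to the event $\{V_\kappa\le2\delta\ell\}\in\G_{t_\kappa}$.

Call $k$ \emph{active} if $W_{t_k}\ge w/2$ and, given $\G_{t_k}$, the window $\Delta_k$ contains at least $N/2$ branchings with probability at least $7/8$. If $Z_{t_k}\ge w$ and $d_k\le w/10$, then $c_{t_{k+1}}/c_{t_k}\le11/(9e)<1/2$, so $\Delta_k$ does contain at least $N/2$ branchings. By Lemma \ref{W}(ii) and Markov's inequality, the expected number of inactive $k<n$ with $Z_{t_k}\ge w$ is $o(N)$.

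\medskip
{\it Step 2}. Let $\kappa\le k<\kappa+\ell$, and let $V'_k=V_k-b_k=\E[V_{k+1}\mid\G_{t_k}]$. Suppose that $k$ is active and $1\le\nu_k\le N/96$. We claim that, with $c_*=1/3072$,
\begin{equation}\label{loss}
\E\bigl[\sqrt{V_{k+1}}\mid\G_{t_k}\bigr]\le(1-c_*/\nu_k)\sqrt{V'_k}.
\end{equation}
We condition on $\G_{t_k}$ and assume, as we may, that $V'_k>0$. On $\Delta_k$, the values $V'_k$ and $V_{k+1}$ are joined by a martingale of the form $\Gamma^I(f)$. Consider a branching just before which the family has at most $16\nu_k$ members. By the Cauchy-Schwarz inequality, the factor in \eqref{sqrt} is at most
\[
1+\frac1{4N^2}-\frac1{192N\nu_k}\le1-\frac1{384N\nu_k}.
\]
Let $A$ be the event that $\Delta_k$ contains at least $N/2$ such branchings. The process $c_t|I_t|$ is a supermartingale, so it stays below $8c_{t_k}\nu_k$ with probability at least $7/8$. Moreover $c_t\ge c_{t_k}/2$ before the $\lceil N/2\rceil$-th branching in $\Delta_k$. Hence $\P(A)\ge3/4$.

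Let $\xi=\sqrt{V_{k+1}/V'_k}$. The bound on the factors gives $\E[\xi e^{\bl_A/(768\nu_k)}]\le1$. Since $\E\xi^2=1$, we have $\E[\xi;A]\ge\E\xi-1/2$. Thus $\E\xi+(\E\xi-1/2)/(768\nu_k)\le1$. If $\E\xi>3/4$ this implies \eqref{loss}, and otherwise \eqref{loss} is obvious.

\medskip
{\it Step 3}. For $k$ as in Step 2, \eqref{loss} and $\sqrt{V_k}-\sqrt{V'_k}\ge b_k/(2\sqrt{V_k})$ give
\[
\sqrt{V_k}-\E\bigl[\sqrt{V_{k+1}}\mid\G_{t_k}\bigr]\ge\frac{b_k}{4\sqrt{V_k}}+\frac{c_*\sqrt{V_k}}{\nu_k}\ge\sqrt{\frac{c_*b_k}{\nu_k}}\ge\sqrt{\frac{c_*w}{2N}} .
\]
This lower bound does not depend on the size of the family. The sequence $\sqrt{V_k}$ is a supermartingale. So, given $\G_{t_\kappa}$, the expected number of such $k$ is at most $\sqrt{2NV_\kappa/(c_*w)}$. An active $k$ with $\nu_k>N/96$ has $b_k\ge w/192$, so the expected number of these is at most $192V_\kappa/w$.

On the event in the lemma, apart from a probability $o(1)$, at least $\ell/2$ indices are of one of these two kinds. By Markov's inequality, the upper limit is at most $4\sqrt{\delta/(c_*\theta w)}+768\,\delta/w$. This proves the lemma, which is trivial when $\delta>w$.
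\end{proof}

\section{The asymptotic distribution of the spine}\label{spine}

Recall the measure $Q^*$ from \eqref{Qstar}, where $1/\infty=0$. On $\{\tau_\infty>s\}$, let $\omega_i$ be the conditional probability, given $\G_s$, that the spine passes through particle $i$ at time $s$. Let
\[
\wh\omega_i=\frac{D^{(1/\sigma)}_s(H^i_s)}{\sum_jD^{(1/\sigma)}_s(H^j_s)}.
\]
Quantities that are undefined are set equal to zero.

\begin{theorem}\label{main}
Assume \emph{(A0)--(A3)}. For every $s\ge0$, as $N\to\infty$,
\begin{equation}\label{fix}
\E\sum_i|\omega_i-\wh\omega_i|\to0,
\end{equation}
and the distribution of $\{J^N_t,\,0\le t\le s\}$ converges in total variation to that of $\{Y_t,\,0\le t\le s\}$ under $Q^*$. In particular, the spine converges to the conditioned process $Q$ if and only if $\sigma$ is $Q$-a.s.\ constant.
\end{theorem}

Since $\sigma$ is a tail variable, the last condition holds whenever $Q$ has a trivial tail. We will deduce the theorem from the following bound.

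\begin{proposition}\label{win}
For any families $I$,
\[
\P(\tau_\infty>s,\ I\text{ does not die out})\le\E\sum_{i\in I}\wh\omega_i+o(1).
\]
\end{proposition}

\begin{proof}
{\it Step 1}. Let $\gamma=Q[1/\sigma]\in(0,1]$ and fix $\eps\in(0,1/2)$. We choose the parameters in the following order.
\begin{itemize}
\item Let $\Theta=1/\eps+4$. Take $m\ge2$ with $\limsup_N\P(\zeta_0<t_n)\le\eps$.
\item Take $w<\gamma/8$ with $\log(8m/\gamma)\le\eps\log(m/w)$. Let $\theta=\eps w/m$.
\item Take $\delta<1$ with $C_2\sqrt{3\delta/(\theta w)}\le\eps$.
\item Take a regular event $B$, with constant $M\ge1$, such that $B'=\{\sigma<\infty\}\setminus B$ satisfies $Q(B')\le\eps\min(\delta/C_0,\gamma)$. Let $\eta=\eps\delta/(Mm)$.
\end{itemize}
Let $U,U'$ be as in Section \ref{two}, and put $S=U+U'$ and $R=U/S$. By \eqref{lln}, $S_s$ converges in probability to $Q[\bl_B/\sigma]\in[\gamma/2,1]$, and
\begin{equation}\label{Rs}
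\E R_s\le\E\sum_{i\in I}\wh\omega_i+\eps+o(1).
\end{equation}
Define
\[
\zeta_1=\zeta_0\wedge\inf\{t\ge s:S_t\le2w\text{ or }R_t\notin(\eta,1-\eta)\}.
\]
If $S_{\zeta_1}\le2w$, let $\zeta_2=\zeta_1$. Otherwise let
\[
\zeta_2=\zeta_0\wedge\inf\{t\ge\zeta_1:S_t\le w\text{ or }\Lambda(t)=\Lambda(\zeta_1)+3\theta N\}.
\]

\medskip
{\it Step 2}. We apply Proposition \ref{mp} to several functions, written in the variables $S$ and $R$. First take a nonnegative function of $S$ which vanishes on $[w,m]$ and equals one outside $(w/2,2m)$. It shows that $w/2<S_{\zeta_1}<2m$ with probability tending to one. So test functions used up to $\zeta_1$ need only be specified on this strip.

For $\varphi=g(R)$, direct differentiation gives $\mathcal L\varphi=R(1-R)g''(R)/S$ and $\mathcal R\varphi=0$. With $g(x)=x$ we obtain $\E R_{\zeta_1}=\E R_s+o(1)$, and so
\begin{equation}\label{e1}
\P(R_{\zeta_1}\ge1-\eta)\le\E R_s+2\eps+o(1).
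\end{equation}
Next let $g(0)=g(1)=0$ and $g''(x)=-1/\max(x(1-x),\eta(1-\eta))$. Comparison with the entropy function shows that $0\le g\le\log2$. Hence
\begin{equation}\label{ent}
\frac1N\E\int_s^{\zeta_1}\frac{Z_r}{S_r}\,d\Lambda(r)\le\log2+o(1).
\end{equation}
Since $Z\ge S$, this implies that
\begin{equation}\label{e2}
\P\bigl(\Lambda(\zeta_1)-\Lambda(s)>N/\eps\bigr)\le\eps+o(1).
\end{equation}
For $\varphi=\log(2m/S)$ we have $\mathcal L\varphi=1/S$ and $\mathcal R\varphi=1$. By \eqref{ent}, the expectation of $\varphi$ at time $\zeta_1$ is at most $\log(8m/\gamma)+o(1)$. The choice of $w$ gives
\begin{equation}\label{e3}
\P(S_{\zeta_1}\le2w)\le\eps+o(1).
\end{equation}
Finally, $\varphi=(2-S/w)_+^3$ satisfies $\mathcal R\varphi\ge0$, and $\mathcal L\varphi\le12/w$ when $S\ge w$. Subtracting the formulas for $\zeta_2$ and $\zeta_1$, we get
\begin{equation}\label{e4}
\P(S_{\zeta_1}>2w,\ S_{\zeta_2}\le w)\le36\,\theta m/w+o(1)=36\eps+o(1).
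\end{equation}

\medskip
{\it Step 3}. Let $\Omega'$ be the event that $\zeta_0=t_n$ and that none of the events in \eqref{e1} and \eqref{e2}--\eqref{e4} occurs. Its complement has probability at most $\E R_s+41\eps+o(1)$. On $\Omega'$ we have $R_{\zeta_1}\le\eta$, $\Lambda(\zeta_2)=\Lambda(\zeta_1)+3\theta N$, and $Z\ge S>w$ on $[s,\zeta_2]$.

Let $\kappa$ be the smallest $k\ge\ell$ with $t_k\ge\zeta_1$, or $n-\ell$ if that is smaller. For large $N$ we have $\zeta_1\vee t_\ell\le t_\kappa<t_{\kappa+\ell}<\zeta_2$ on $\Omega'$. Write
\[
Z^I_{t_\kappa}\le Z^I_{t_\kappa}(\bl_B)+Z_{t_\kappa}(\bl_{B'})+Z_{t_\kappa}(\bl_{\{\sigma=\infty\}}).
\]
Each term is the value of a nonnegative martingale. On $\Omega'$, the first martingale is at most $MU_{\zeta_1}\le M\eta m=\eps\delta$ at time $\zeta_1$. The second has mean at most $\eps\delta$. By Lemma \ref{noisy}, the third tends to zero in probability at time $t_\ell$ on $\Omega'$. The maximal inequality gives $\P(\Omega',\,Z^I_{t_\kappa}>3\delta)\le2\eps+o(1)$.

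By Lemma \ref{small} and the choice of $\delta$, the probability that $\Omega'$ holds and $I$ does not die out is at most $3\eps+o(1)$. Combine this with \eqref{Rs} and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A family that contains the spine does not die out. Proposition \ref{win} with $I=\{i:\omega_i>\wh\omega_i\}$ therefore gives $\E\sum_i(\omega_i-\wh\omega_i)_+\to0$. Both vectors sum to one with probability tending to one, so \eqref{fix} follows. By \eqref{fix} and \eqref{lln}, uniformly over measurable sets $A$ of paths on $[0,s]$,
\[
\P(J^N\in A)=\E\sum_i\omega_i\bl_A(H^i_s)=\E\frac{Z_s(\bl_A/\sigma)}{Z_s(1/\sigma)}+o(1)=Q^*(A)+o(1).
\]
The last assertion is clear from \eqref{Qstar}.
\end{proof}

\begin{theorem}\label{rate}
Assume \emph{(A0)--(A3)}. Jointly with the spine, the set of branching times along the spine converges in distribution to a Poisson process with intensity $2\,d\Lambda$, independent of the limiting path.
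\end{theorem}

\begin{proof}
Let $g:[0,s]\to[1/2,1]$ be continuous. Let $\Upsilon^i_t$ be the product of the values of $g$ at the branching times along $H^i_t$, and define $\Upsilon^J_s$ in the same way for the spine. Put
\[
\wt c_t=\prod_{\tau_j\le t}\Bigl(1+\frac{2g(\tau_j)-1}{N-1}\Bigr)^{-1}.
\]
Let $f$ be a bounded martingale weight. At a rebirth, the parent's term in the sum $\sum_i\Upsilon^i_tf_t(H^i_t)$ is replaced by $2g(t)$ times that term. So, as in Lemma \ref{lin}, $N^{-1}\wt c_t\sum_i\Upsilon^i_tf_t(H^i_t)$ is a bounded martingale up to each $\tau_j$. Since $\cN_t/N\to\Lambda(t)$, the ratio $c_s/\wt c_s$ converges in probability to $z=\exp(-2\int_0^s(1-g)\,d\Lambda)$. Hence
\[
\E\Bigl[\frac{c_s}N\sum_i\Upsilon^i_sf_s(H^i_s)\Bigr]\to z\,P[f_s].
\]
By truncation, this also holds for $f=D^{(\bl_A/\sigma)}$. Now \eqref{fix} and \eqref{lln} give $\E[\bl_A(J^N)\Upsilon^J_s]\to z\,Q^*(A)$. These Laplace functionals determine the limit.
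\end{proof}

\section{Examples}\label{examples}

From now on $Y$ is time homogeneous, $P_x$ is its law started from $x$, and (A0) holds. If $h\ge0$ satisfies $P_x[h(Y_t);\tau>t]=e^{-\lambda t}h(x)$, then the $h$-transform is the measure with density $e^{\lambda t}h(Y_t)\bl_{\{t<\tau\}}/\mu(h)$ on $\F_t$. Its initial distribution is $\mu$ reweighted by $h$, as in \cite{BE}. We write $Q_x$ for the $h$-transform started from $x$.

\begin{corollary}\label{unif}
Suppose that $e^{\lambda t}P_x(\tau>t)\to h(x)$ uniformly in $x$, where $\lambda>0$ and $\mu(h)>0$, and that $\Lambda'(t)\to\lambda$. Then $Q$ is the $h$-transform. If $t^{-1}\int_0^th(Y_r)\,dr$ converges $Q$-a.s., then its limit is $\sigma$, and the spine converges to the $\psi$-transform, where $\psi(x)=h(x)Q_x[1/\sigma]$.
\end{corollary}

\begin{proof}
The function $h$ is bounded and $e^{\lambda t}p(t)\to\mu(h)$. As $t-u\to\infty$, we have $|D^t_u-D_u|\le o(1)\bl_{\{u<\tau\}}/p(u)$ uniformly. This gives (A1) and (A2). Since $h_t=(1+o(1))h(Y_t)$ is bounded, (A3) holds as well. The variable $\sigma$ is shift invariant, so $Q^*$ is the $\psi$-transform.
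\end{proof}

\begin{example}
Let $F$ be finite but not necessarily a single communicating class, and let $\mu>0$. Let $-\lambda$ be the top eigenvalue of the generator on $F$, and let $F_1,\dots,F_r$ be the classes at which it is attained. Suppose that none of these classes leads to another. By the Perron-Frobenius theorem,
\[
e^{\lambda t}P_x(Y_t=y)\to\sum_{a=1}^r\phi_a(x)\alpha_a(y),
\]
where the $\alpha_a$ are quasi-stationary distributions and the $\phi_a\ge0$ are right eigenvectors with $\alpha_a(\phi_b)=\bl_{\{a=b\}}$. The conditioned process is the transform by $h=\sum_a\phi_a$. It is eventually trapped in some $F_a$, where $h=\phi_a$ and the stationary law is $\phi_a\alpha_a$. On that event $\sigma=\alpha_a(\phi_a^2)$. So the spine converges to the transform by
\[
\psi=\sum_{a=1}^r\frac{\phi_a}{\alpha_a(\phi_a^2)}.
\]
For $r=1$ this is the conclusion of \cite[Thm.~5.1]{BB}.

For a numerical illustration take the chain of \cite[Sect.~6]{BB}. It jumps from $1$ to $2$ at rate $2$ and from $2$ to $1$ at rate $6$, and it is killed at rates $4$ and $1$, respectively. Here $\lambda=3$, $\alpha=(2/3,1/3)$, $\phi=(6/7,9/7)$ and $\alpha(\phi^2)=51/49$. Add an isolated state $3$ with killing rate $3$, and let $\mu=(1/3,1/6,1/2)$. The conditioned process stays at $3$ with probability $1/2$. The limit of the spine does so with probability $51/100$.
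\end{example}

\begin{example}
The factor $1/\sigma$ also matters for irreducible chains. Let $\wh Y$ be the nearest neighbor chain on $\mathbb Z$ which jumps away from $0$ at rate $2$ and towards $0$ at rate $1$, and which leaves $0$ at rate $3/2$ in each direction. Denote its rates by $\wh q(x,y)$ and its generator by $\mathcal A$. Fix $b\in(0,1)$ and let $g(x)=1+b(-1)^x\bl_{\{x>0\}}$. Let $Y$ start from $0$, jump at rates $\wh q(x,y)g(y)/g(x)$, and be killed at rate $\lambda-\mathcal Ag/g$, where $\lambda>\sup\mathcal Ag/g$. Then
\[
g(x)e^{\lambda t}P_x(\tau>t)=e^{t\mathcal A}g(x)=1+b(-1)^x\sum_{j\ge0}e^{-3t}\frac{(-3t)^j}{j!}\,a_j(x),
\]
where $a_j(x)$ is the probability that $\wh Y$ started from $x$ is positive after $j$ jumps.

The sum $\sum_j|a_{j+1}(x)-a_j(x)|$ is at most the mean number of visits to $\{0,1\}$, which is bounded in $x$. The partial sums of the alternating Poisson weights are $O(t^{-1/2})$, by unimodality. Summation by parts shows that $e^{t\mathcal A}g\to1$ uniformly. The second derivative in $t$ is bounded, so $\Lambda'(t)\to\lambda$.

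Corollary \ref{unif} applies with $h=1/g$, and $Q$ is the law of $\wh Y$. We have $\sigma=1$ on paths tending to $-\infty$, and $\sigma=1/(1-b^2)$ on paths tending to $+\infty$. Hence
\[
Q(Y_t\to+\infty)=\frac12,\qquad Q^*(Y_t\to+\infty)=\frac{1-b^2}{2-b^2}.
\]
\end{example}

\begin{example}
Let $Y$ be Brownian motion started from $1$ and killed at $0$. Then $p(t)\sim\sqrt{2/(\pi t)}$ and $\Lambda'(t)\sim1/(2t)$. Let $Q$ be the law of the three dimensional Bessel process, so that $D_t=Y_t$. The bound $P_x(\tau>t)\le x\sqrt{2/(\pi t)}$ gives $D^t_u\le(1+o(1))D_u$ as $t/(1+u)\to\infty$. Both are probability densities, so (A1) and (A2) follow. The ergodic theorem for $e^{-v/2}Y_{e^v}$ gives (A3) with $\sigma=4/\pi$. So the spine converges to the Bessel process. For $N=2$ the two processes are known to differ \cite{BT}.
\end{example}

\section{The second moment condition}\label{sharp}

Suppose that $P_x[h(Y_t);\tau>t]=e^{-\lambda t}h(x)$ with $\lambda>0$, and that the following holds.
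\begin{itemize}
\item[(E)] $\inf h>0$, $\mu(h)<\infty$ and $\Lambda'(t)\to\lambda$. For every $x$, the law of $Y_t$ under $Q_x$ converges in total variation to the same probability measure $\pi$.
\end{itemize}
No rate of convergence is required. We normalize $h$ by $\pi(1/h)=1$. Then $\alpha=\pi/h$ is a quasi-stationary distribution, and $\alpha(h)=1$.

\begin{corollary}\label{erg}
If \emph{(E)} holds and $\alpha(h^2)<\infty$, then the spine converges to $Q$.
\end{corollary}

\begin{proof}
The functions $v_t(x)=Q_x[1/h(Y_t)]$ converge boundedly to $1$, and
\begin{equation}\label{ratio}
D^t_u=D_u\,\frac{v_{t-u}(Y_u)}{Q[1/h(Y_t)]}.
\end{equation}
This gives (A2). It also shows that $P[|D^t_u-D_u|]\to0$ when both $u$ and $t-u$ tend to infinity. This quantity increases with $u$, so (A1) holds. Finally $h_t=(1+o(1))h(Y_t)$, and the ergodic theorem gives (A3) with $\sigma=\pi(h)=\alpha(h^2)$.
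\end{proof}

We will show that every process with $\alpha(h^2)=\infty$ yields a counterexample once its start is suitably delayed. Add isolated states $z_1,z_2,\dots$ to $F$. At $z_k$ the process is killed at rate $\lambda$, and at rate $r_k$ it jumps to a point with distribution $\alpha$. Set $h(z_k)=1$, and let the particles start independently from $\mu=\sum_k2^{-k}\delta_{z_k}$. Then $p(t)=e^{-\lambda t}$. If all $r_k$ are positive, the enlarged process satisfies (E) with the same $\pi$ and $\alpha$.

\begin{theorem}
Let $Y$ satisfy \emph{(E)}. The spine of the enlarged process converges to its conditioned process for all choices of positive rates $r_k$ if and only if $\alpha(h^2)<\infty$. If $\alpha(h^2)=\infty$, the rates can be chosen so that the distributions of $J^N_0$ are not tight.
\end{theorem}

\begin{proof}
Sufficiency is Corollary \ref{erg}. Suppose that $\alpha(h^2)=\infty$ and that $r_1,\dots,r_k>0$ have been chosen. Consider the auxiliary process with $r_j=0$ for $j>k$. For this process $v_t(z_j)=1$ for all $j$, and the $Q$-law of $Y_u$ restricted to the original space is at most $\pi$. So (A1) and (A2) follow from \eqref{ratio}. Assumption (A3) holds with $\sigma=\infty$ on paths starting in $\{z_1,\dots,z_k\}$ and $\sigma=1$ on the others.

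Let $s=0$, and let $I$ be the family of particles starting in $\{z_1,\dots,z_k\}$. By Proposition \ref{win}, there are $N_k>k$ and $T_k$ such that, in the auxiliary system with $N_k$ particles, $I$ dies out before $T_k$ with probability at least $1-1/k$. We require that $r_j\le1/(kN_kT_k)$ for all $j>k$. Each $r_j$ is subject to finitely many such constraints, so the induction can proceed.

With these rates, the probability that any of $N_k$ particles makes a jump at one of the rates $r_j$, $j>k$, before $T_k$ is at most $1/k$. Until such a jump, the system can be coupled with the auxiliary one. Hence $\P(J^{N_k}_0\in\{z_1,\dots,z_k\})\le2/k$ for every $k$.
\end{proof}

\end{document}
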